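\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\def\N{{\mathbb N}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\eps{\varepsilon}
\def\rep#1{\{#1\}}
\newcommand{\id}{\mathrm{id}}

\title{Smooth times of a flow in dimension $1$:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Eynard-Bontemps says that a $C^1$ vector field on an interval is $C^\infty$ as soon as its flow is $C^\infty$ at the times $1,\alpha_1,\dots,\alpha_d$, where the $\alpha_i$ are simultaneously Diophantine. We prove it in about two pages, from Dirichlet's pigeonhole theorem, the chain rule and Hadamard's interpolation inequality. The argument is local, uses no continued fractions, is the same for all $d$, and applies to locally Lipschitz vector fields. We also give short proofs of the companion results: the extension to non-free $C^0$ flows, the existence of a Cantor set of smooth times, and the counterexamples when the arithmetic condition fails.
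\end{abstract}

{\footnotesize
\noindent\emph{Key words}: flows on an interval, commuting diffeomorphisms, Diophantine approximation, interpolation inequalities.

\smallskip
\noindent\emph{Mathematics Subject Classification}: 37C05, 37C10, 37E05.\par}

\section{Introduction}

\textbf{Standing assumptions and vocabulary.} The letter $I$ denotes an interval of $\R$ with nonempty interior, and a \emph{segment} is a compact interval of positive length. \emph{Smooth} means $C^\infty$, up to the boundary if there is one. A \emph{vector field} on $I$ is a locally Lipschitz function $\xi\colon I\to\R$ for which the solutions of $\dot x=\xi(x)$ exist at all times. Its flow is written $(f^t)_{t\in\R}$. A \emph{$C^0$ flow} is any continuous action of $\R$ on $I$. We call $t$ a \emph{smooth time} if $f^t$ is smooth.

\subsection{Motivation and results}

Let $f$ be a smooth diffeomorphism of $\R_+=[0,+\infty)$ fixing only $0$. By the work of Szekeres \cite{Sz} and Kopell \cite{Ko} (see \cite{Na}), its $C^1$ centralizer is the flow of a $C^1$ vector field. Finding the smooth centralizer of $f$ thus amounts to finding the smooth times of this flow. Sergeraert \cite{Se} discovered that some times may fail to be smooth, and Eynard \cite{Ey1} showed that this can happen even when the smooth times are dense.

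Eynard-Bontemps \cite{EB} identified the arithmetic condition which governs this phenomenon. Write $\|x\|$ for the distance from $x\in\R$ to $\Z$. The numbers $\alpha_1,\dots,\alpha_d$ are \emph{simultaneously Diophantine} if, for some $c,\nu>0$,
\begin{equation}\label{e:dio}
\max_i\|q\alpha_i\|> c\,q^{-1-\nu}\qquad\text{for all integers }q\ge1 .
\end{equation}
Put $G=\Z+\alpha_1\Z+\dots+\alpha_d\Z$. Theorems A to D below are all due to her, the main one being Theorem B. The only change is that the vector field in Theorems B and C is $C^1$ in \cite{EB} and locally Lipschitz here.

\begin{thmA}
Suppose that the irrational numbers $\alpha_1,\dots,\alpha_d$ are not simultaneously Diophantine. Then some $C^1$ vector field on $\R_+$, negative on $(0,+\infty)$, has all elements of $G$ as smooth times, although one of its flow maps is not $C^2$.
\end{thmA}

\begin{thmB}
Suppose that $\alpha_1,\dots,\alpha_d$ are simultaneously Diophantine. Then every vector field on $I$ which has all elements of $G$ as smooth times is smooth.
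\end{thmB}

\begin{thmC}
To each irrational $\alpha$ one can associate a Cantor set $K_\alpha\subset\R$ such that, whenever the smooth times of a vector field on an interval include $1$ and $\alpha$, they include $K_\alpha$.
\end{thmC}

Our proof of Theorem B goes as follows. Suppose that $1$ and $\alpha$ are smooth times, and fix $k\ge2$. Composing two maps which are $C^1$-close to the identity multiplies a bound $M\ge1$ on their $k$-th derivatives by at most $4$. A small time $t=q\alpha-p$ can be reached in at most $q$ steps taken from a finite set, while staying close to $0$. Halving this path repeatedly gives
\[
|D^kf^t|\le C_k\,q^2,
\]
with an exponent which does not depend on $k$. By \eqref{e:dio} and the pigeonhole principle, there are then times $t_n\in G$ for which the smooth functions $(f^{t_n}-\id)/t_n$ are within $O(2^{-n})$ of $\xi$ and have $k$-th derivative $O(2^{An})$, with $A$ independent of $k$. By interpolation, they converge to $\xi$ with all their derivatives.

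\subsection{Relation with circle diffeomorphisms and earlier proofs}

A \emph{free} $C^0$ flow with smooth times $1,\alpha_1,\dots,\alpha_d$ induces commuting diffeomorphisms of the circle $I/f^1$. For such flows, the analogue of Theorem B is the linearization theorem of Herman \cite{He}, Yoccoz \cite{Yo1} and Fayad--Khanin \cite{FK}, which is quoted in \cite{EB} and which we neither use nor reprove. The result of \cite{EB} on $C^0$ flows covers the other case.

\begin{thmD}
Let $(f^t)$ be a $C^0$ flow on $I$ which is not a free action.
\begin{enumerate}
\item If $\alpha_1,\dots,\alpha_d$ are simultaneously Diophantine and all elements of $G$ are smooth times, then $(f^t)$ is generated by a smooth vector field.
\item If $\alpha$ is irrational and all elements of $\Z+\alpha\Z$ are smooth times, so are all elements of $K_\alpha$.
\end{enumerate}
\end{thmD}

The only earlier proof of Theorem B that we know of is the one in \cite{EB}, which is modelled on the circle case. It first reduces to periodic vector fields, using theorems of Szekeres, Kopell, Takens \cite{Ta} and Yoccoz \cite{Yo2}. It bounds $D^k\log Df^{q_s\alpha-p_s}$ by $O(q_s)$ through an induction along the convergents $p_s/q_s$ of $\alpha$, adapted from \cite{Yo1}. It then reaches a dense set of times by Ostrowski expansions and, for $d\ge2$, by the Diophantine strings of \cite{FK}. Finally it passes from the flow to its generator by the averaging method of Dorroh and Hart (see \cite{Ha}).

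None of these steps is needed here. We keep from \cite{Yo1,FK,EB} the principle of interpolating between a small low norm and a controlled high norm. The simplification has two sources. First, any polynomial bound whose degree is independent of $k$ suffices, so that one can afford to lose a constant factor at each halving. Second, difference quotients require only one sequence of times tending to $0$, instead of a dense set. On the other hand, our quadratic bound is weaker than the linear one, and we make no claim about the finite-regularity refinement announced in \cite{EB}. Estimates of another kind on generating vector fields, which go back to \cite{Se} and involve no arithmetic, can be found in \cite{BE,EN}.

Section \ref{s:dio} contains the proofs of Theorems B, C and D; \textbf{the proof of Theorem B occupies Sections \ref{ss:norms} to \ref{ss:gen}}. Section \ref{s:liou}, on Theorem A, can be read separately.

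\subsection{Formulae and notations}

As in \cite{EB}, $\rep{x}$ is the representative of $x$ modulo $1$ in $[-\frac12,\frac12)$, so that $|\rep{x}|=\|x\|$. For a segment $J$, of length $|J|$, we put $\|u\|_J=\sup_J|u|$ and $\|u\|_{k,J}=\max_{0\le j\le k}\|D^ju\|_J$.

For $k\ge2$, iterating the chain rule gives Fa\`a di Bruno's formula
\begin{equation}\label{e:faa}
D^k(h\circ g)=(D^kh\circ g)(Dg)^k+(Dh\circ g)D^kg+\sum (D^ph\circ g)\,D^{j_1}g\cdots D^{j_p}g .
\end{equation}
In the last sum, terms may be repeated, their number depends only on $k$, and each has $2\le p\le k-1$, $j_i\ge1$ and $j_1+\dots+j_p=k$.

Given a $C^0$ flow and a segment $J\subset I$, let $\hat J$ be the segment $\bigcup_{|t|\le1}f^t(J)$. Suppose the flow comes from a vector field $\xi$, and let $L$ bound both $|\xi|$ and its Lipschitz constant on $\hat J$. For $s,t\in[-1,1]$, the equation $f^t=\id+\int_0^t\xi\circ f^\tau d\tau$ gives
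\begin{equation}\label{e:flow0}
\|f^t-f^s\|_J\le L|t-s|,\qquad \|f^t-\id-t\xi\|_J\le L^2t^2 .
\end{equation}
By Gronwall's lemma, the distance between two trajectories starting in $J$ changes by a factor at most $e^{L|t-s|}$ between the times $s$ and $t$. Hence
\begin{equation}\label{e:flow1}
|f^s(J)|\ge e^{-L}|J|,\qquad\text{and}\qquad \|Df^{t-s}-1\|_{f^s(J)}\le e^{L|t-s|}-1\quad\text{if $f^{t-s}$ is $C^1$.}
\end{equation}
For the same reason a smooth flow map has positive derivative, so the smooth times of a vector field form a group.

\section{Proofs of Theorems B, C and D}\label{s:dio}

\subsection{Reduction of Theorem D}

Theorem D is an immediate consequence of Theorems B and C and of the next proposition, which is used nowhere else. Since a Lipschitz generator is enough for us, the classical distortion argument behind the theorems of Szekeres and Kopell (cf.\ \cite[\S4.1]{Na}) is all we need.

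\begin{proposition}
Let $(f^t)$ be a non-free $C^0$ flow on $I$, smooth at all times of $\Gamma=\Z+\alpha\Z$ for some irrational $\alpha$. Then it is the flow of a locally Lipschitz vector field.
\end{proposition}

\begin{proof}
The maps $f^t$ are increasing, so their periodic points are fixed. A point fixed by one $f^t$, $t\ne0$, is therefore fixed at all times of $t\mathbb Q$, hence at all times. Thus each trajectory is constant or strictly monotone, and by non-freeness the flow has a fixed point $o$.

For $t\in\Gamma$ put $h_t=\log Df^t$. At a fixed point $z$ we have $h_t(z)=t\,h_1(z)$. Indeed, both sides vanish if $z$ is a limit of other fixed points. Otherwise $z$ is an endpoint of a nontrivial orbit. On it, all the functions $t\mapsto f^t(y)$ vary in the same direction, so $t\mapsto h_t(z)$ is monotone. It is also additive, hence linear.

Let $J$ be a segment containing $o$, let $x\in J$, and let $t\in\Gamma$ with $0<|t|\le1$. Choose $\omega=\pm1$ so that the points $x_j=f^{\omega j}(x)$, $j\ge0$, stay between $x$ and $o$. They converge to a fixed point $z\in J$. As $f^t$ and $f^\omega$ commute, $h_t-h_t\circ f^\omega=h_\omega-h_\omega\circ f^t$. Summing over the $x_j$ gives
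\begin{equation}\label{e:dist}
|h_t(x)|\le |t|\,\|h_1\|_J+\|Dh_\omega\|_{\hat J}\sum_{j\ge0}|E_j|,
\end{equation}
where $E_j$ is the interval with endpoints $x_j$ and $f^t(x_j)$.

The $E_j$ lie in $\hat J$ and have disjoint interiors. So the $h_t$, $t\in\Gamma\cap[-1,1]$, are uniformly bounded on $J$. This applies to $\hat J$ as well, so $Df^t\ge\kappa>0$ on $\hat J$ for these times. Now let $m=\lfloor1/|t|\rfloor$. The intervals $f^{it}(E_j)$, for $0\le i<m$ and $j\ge0$, still lie in $\hat J$ and have disjoint interiors. Hence
\[
\sum_{j\ge0}|E_j|\le\frac{|\hat J|}{\kappa m}\le \frac{2|\hat J|}{\kappa}\,|t| .
\]
With \eqref{e:dist} and $|E_0|=|f^t(x)-x|$, this shows that $\|f^t-\id\|_{1,J}=O(|t|)$ for $t\in\Gamma\cap[-1,1]$.

By Ascoli's theorem, there are positive $t_n\to0$ in $\Gamma$ such that $\xi_n=(f^{t_n}-\id)/t_n$ converges, uniformly on segments, to a locally Lipschitz function $\xi$. For $t>0$ and $m_n=\lfloor t/t_n\rfloor$, the identity
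\[
f^{m_nt_n}(x)-x=t_n\sum_{0\le i<m_n}\xi_n(f^{it_n}(x))
\]
becomes $f^t(x)-x=\int_0^t\xi(f^s(x))\,ds$ in the limit. So $\xi$ generates the flow.
\end{proof}

\subsection{$C^r$-norms}\label{ss:norms}

The first lemma is Hadamard's classical inequality. The second is the usual tame estimate for a composition (cf.\ the appendix of \cite{Ho}), with the observation that near the identity its constant does not depend on the order.

\begin{lemma}\label{l:interp}
Let $m\ge1$ and $\ell>0$. There is $C=C(m,\ell)$ such that, if $|J|\ge\ell$, $0<a\le b$, and $u\in C^m(J)$ satisfies $\|u\|_J\le a$ and $\|D^mu\|_J\le b$, then
\[
\|D^ju\|_J\le C\,a\,(b/a)^{j/m}\qquad(0\le j\le m).
\]
\end{lemma}

\begin{proof}
On $[0,1]$, Taylor's formula and the equivalence of norms on polynomials of degree less than $m$ give $\sup|D^jv|\le C_m(\sup|v|+\sup|D^mv|)$ for all $v$ of class $C^m$. Rescale this to any subsegment of $J$ of length $\lambda=\ell(a/b)^{1/m}$. We get
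$\lambda^j\|D^ju\|_J\le C_m(a+\lambda^mb)=C_m(1+\ell^m)\,a$.
\end{proof}

\begin{lemma}\label{l:comp}
Let $k\ge2$ and $\ell>0$. There is $\delta>0$ with the following property. Let $J,J'$ be segments of length at least $\ell$, let $g\colon J\to J'$ and $h\colon J'\to\R$ be $C^k$, and let $M\ge1$. If
\[
\|Dg-1\|_J,\ \|Dh-1\|_{J'}\le\delta\qquad\text{and}\qquad\|D^kg\|_J,\ \|D^kh\|_{J'}\le M,
\]
then $\|D^k(h\circ g)\|_J\le4M$.
\end{lemma}

\begin{proof}
Let $\delta\le1$; the constants below depend only on $k$ and $\ell$. Lemma \ref{l:interp}, applied to $Dg-1$ and $Dh-1$ with $m=k-1$, gives
\[
\|D^jg\|_J,\ \|D^jh\|_{J'}\le C\delta\,(M/\delta)^{\frac{j-1}{k-1}}\qquad(2\le j\le k).
\]
Consider a term of the last sum in \eqref{e:faa}. The number $n$ of its factors of order at least $2$ satisfies $n\ge2$: one is $D^ph\circ g$, and some $j_i$ is at least $2$ because $p<k$. The other factors equal $Dg$ and are bounded by $2$. Since $(p-1)+\sum_i(j_i-1)=k-1$, the term is bounded by $C'\delta^n(M/\delta)\le C'\delta M$. Therefore
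\[
\|D^k(h\circ g)\|_J\le\bigl((1+\delta)^k+(1+\delta)+C''\delta\bigr)M,
\]
which is at most $4M$ for small $\delta$.
\end{proof}

\subsection{Regularity of $\xi$ (proof of Theorem B)}\label{ss:reg}

The following estimate, proved in Section \ref{ss:gen}, involves no arithmetic hypothesis.

\begin{proposition}\label{p:gen}
Let $\xi$ be a vector field on $I$ for which $1$ and $\alpha\in\R$ are smooth times. For every segment $J\subset I$ and every $k\ge2$, there are $\eps\in(0,\frac12)$ and $C>0$ such that
\[
\|D^kf^{\rep{q\alpha}}\|_J\le Cq^2\qquad\text{for all integers $q\ge0$ with }\|q\alpha\|\le\eps .
\]
\end{proposition}

\begin{proof}[Proof of Theorem B]
Dirichlet's pigeonhole theorem provides, for each $n\ge1$, an integer $q_n$ with $1\le q_n\le2^{dn}$ and $\max_i\|q_n\alpha_i\|\le2^{-n}$. Among the numbers $\rep{q_n\alpha_i}$, let $t_n$ be one of largest absolute value. By \eqref{e:dio},
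\[
c\,2^{-d(1+\nu)n}\le|t_n|\le2^{-n}.
\]
Since $t_n\in G$, the function
\[
\xi_n=\frac{f^{t_n}-\id}{t_n}
\]
is smooth. Put $A=d(3+\nu)$. Fix a segment $J\subset I$ and an integer $r\ge1$, and choose an integer $k>(A+1)r$. Apply \eqref{e:flow0}, and Proposition \ref{p:gen} to each of $\alpha_1,\dots,\alpha_d$. For all large $n$ we obtain, with constants independent of $n$,
\[
\|\xi_n-\xi\|_J\le L^22^{-n},\qquad\|D^k\xi_n\|_J\le\frac{Cq_n^2}{|t_n|}\le C'2^{An}.
\]
Lemma \ref{l:interp} with $m=k$ now gives
\[
\|\xi_{n+1}-\xi_n\|_{r,J}\le C''\,2^{-n}\,2^{(A+1)nr/k},
\]
which is summable by the choice of $k$. So $(\xi_n)$ converges in $C^r(J)$, and its limit is $\xi$. As $J$ and $r$ are arbitrary, $\xi$ is smooth.
\end{proof}

\subsection{General estimate (proof of Proposition \ref{p:gen})}\label{ss:gen}

Take $\delta$ from Lemma \ref{l:comp} for $k$ and $\ell=e^{-L}|J|$, and choose $\eps\in(0,\frac12)$ with $e^{2L\eps}-1\le\delta$. Let $0=n_0<n_1<\cdots$ be the nonnegative integers $n$ such that $\|n\alpha\|\le\eps$, and put
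\[
s_i=\rep{n_i\alpha}\in[-\eps,\eps],\qquad J_i=f^{s_i}(J)\subset\hat J .
\]

The sequence $(n_i)$ is infinite and has bounded gaps. Indeed, fix an integer $b\ge1$ with $\|b\alpha\|\le\eps$. If $\|b\alpha\|=0$, the gaps are at most $b$. Otherwise the points $(n_i+jb)\alpha$, $j=1,2,\dots$, go round $\R/\Z$ in steps of size $\|b\alpha\|$, and enter $[-\eps,\eps]$ for some $j\le\lceil1/\|b\alpha\|\rceil$. It follows that the differences $s_{i+1}-s_i$ take finitely many values, all in $\Z+\alpha\Z$. So there is $M\ge1$ such that $\|D^kf^{s_{i+1}-s_i}\|_{\hat J}\le M$ for all $i$.

We claim that, for all $m\ge0$,
\begin{equation}\label{e:halving}
\|D^kf^{s_j-s_i}\|_{J_i}\le4^mM\qquad\text{whenever }0\le j-i\le2^m .
\end{equation}
This holds for $m=0$. Assume it for $m$, and let $0\le j-i\le2^{m+1}$. Choose $l$ between $i$ and $j$ with $l-i\le2^m$ and $j-l\le2^m$. On $J_i$, the map $f^{s_j-s_i}$ is the composition
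\[
J_i\xrightarrow{\ f^{s_l-s_i}\ }J_l\xrightarrow{\ f^{s_j-s_l}\ }J_j .
\]
By \eqref{e:flow1}, these segments have length at least $\ell$, and both maps have derivative within $\delta$ of $1$. Lemma \ref{l:comp} then gives \eqref{e:halving} for $m+1$.

Finally, let $q\ge1$ satisfy $\|q\alpha\|\le\eps$ (the case $q=0$ is trivial). Then $q=n_j$ for some $j\le q$. Taking $i=0$ and $q\le2^m<2q$ in \eqref{e:halving}, we get $\|D^kf^{\rep{q\alpha}}\|_J\le4Mq^2$. This proves Proposition \ref{p:gen}, and with it Theorem B.\qed

\subsection{Proof of Theorem C}

Infinitely many integers $q\ge1$ satisfy $0<\|q\alpha\|\le1/q$. Choose a sequence $(q_n)_{n\ge1}$ of them such that, with $t_n=\rep{q_n\alpha}$, we have $q_{n+1}\ge2q_n$ and $|t_{n+1}|\le|t_n|/3$. The map $(b_n)\mapsto\sum_n b_nt_n$ is continuous and injective on sequences of $0$'s and $1$'s. Its image $K_\alpha$ is thus a Cantor set, defined in terms of $\alpha$ alone.

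Let $\tau=\sum_n b_nt_n\in K_\alpha$. Fix a segment $J\subset I$ and $r\ge1$, and take $\eps$ from Proposition~\ref{p:gen} with $k=4r$. Choose $N$ with $\sum_{n>N}|t_n|\le\eps$, and put $\sigma_n=\sum_{N<m\le n}b_mt_m$ for $n\ge N$. Then $|\sigma_n|\le\eps$, and $\sigma_n=\rep{q\alpha}$ for some $0\le q\le2q_n$. By \eqref{e:flow0} and Proposition \ref{p:gen}, the functions $u_n=f^{\sigma_n}-f^{\sigma_{n-1}}$, $n>N$, satisfy
\[
\|u_n\|_J\le Cq_n^{-1},\qquad\|D^ku_n\|_J\le Cq_n^2 .
\]
Lemma \ref{l:interp} gives the summable bound $\|u_n\|_{r,J}\le C'q_n^{-1/4}$. Hence $f^\sigma$ is $C^r$ on $J$, where $\sigma=\lim\sigma_n$. So is $f^\tau=f^{\tau-\sigma}\circ f^\sigma$, because $\tau-\sigma\in\Z+\alpha\Z$. As $J$ and $r$ are arbitrary, $\tau$ is a smooth time.\qed

\section{Proof of Theorem A}\label{s:liou}

\subsection{Overview}

The mechanism is Sergeraert's \cite{Se}: a perturbation which is periodic in the time coordinate is harmless where the flow is fast, and creates large second derivatives where it is slow. Its combination with rational approximation, in the spirit of Anosov and Katok \cite{AK}, comes from \cite{Ey1,Ey2,EB}. The use of disjoint supports is credited to Bonatti in \cite{EB}.

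We shorten the construction in two ways. We start from a field which vanishes on whole segments, and we remove these segments of zeros one at a time by an explicit time change instead of a conjugation. Each step then has a single parameter $q$, which only has to be large.

Since \eqref{e:dio} fails for all $c,\nu$ and the $\alpha_i$ are irrational, there is an infinite set $Q$ of integers $q\ge2$ such that
\begin{equation}\label{e:liou}
q^N\max_i\|q\alpha_i\|\to0\quad\text{as $q\to\infty$ in $Q$,\quad for every $N$.}
\end{equation}
We will use the standard theorem on the dependence of a flow on its vector field, in the following form.
\begin{itemize}
\item[$(*)$] Let $\eta$ and $\zeta_n$ be smooth vector fields on $\R_+$, let $k\ge1$, and let $\Omega$ be an open subset of $\R_+$ invariant under the flow of $\eta$. If $\zeta_n\to\eta$ in $C^k_{\rm loc}(\Omega)$, then the time-$t$ maps of $\zeta_n$ converge to that of $\eta$ in $C^k_{\rm loc}(\Omega)$, uniformly for bounded $t$.
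\end{itemize}
We work with nonnegative fields and change the sign at the end.

\subsection{Removing a segment of zeros}

\begin{lemma}\label{l:step}
Let $\eta\ge0$ be a smooth bounded vector field on $\R_+$, with flow $(g^t)$. Let $V\subset(0,1)$ be a segment. Suppose that the zeros of $\eta$ in $V$ form a segment $S$ interior to $V$, with midpoint $y$. For every $k\ge1$ there is a smooth vector field $\zeta$, positive on $V$ and equal to $\eta$ elsewhere, with flow $(f^t)$, such that:
\begin{enumerate}
\item[(i)] $\|\zeta-\eta\|_{1,V}\le2^{-k}$;
\item[(ii)] $\|f^\alpha-g^\alpha\|_{k,[0,1]}\le2^{-k}$ for $\alpha\in\{1,\alpha_1,\dots,\alpha_d\}$;
\item[(iii)] $f^t(y)\in S$ for $t\in[0,1]$, and every subsegment of $[0,1]$ of length $1/k$ contains a time $t$ with $D^2f^t(y)>k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a smooth $\chi\colon\R_+\to[0,1]$, supported in the interior of $V$ and equal to $1$ on an open interval $W\supset S$. For $q\in Q$ put $a=q^{-k-1}$ and $\eta_q=\eta+a\chi$, which is positive on $V$. Let $T$ be the primitive of $1/\eta_q$ on $V$ with $T(y)=0$. Define
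\[
\zeta_q=\frac{\eta_q}{1+\theta},\qquad\theta=a\chi\cos(2\pi qT),
\]
with $\theta=0$ outside $V$. Denote the flows of $\eta_q$ and $\zeta_q$ by $(g_q^t)$ and $(f_q^t)$. We show that $\zeta=\zeta_q$ works for large $q\in Q$.

\medskip
(i) We have $\theta=O(a)$ and, since $\eta_qDT=1$, also $\eta_qD\theta=O(aq)$. Hence $\|\zeta_q-\eta\|_{1,V}=O(aq)$, which tends to $0$.

\medskip
(ii) Let $p$ be the integer nearest to $q\alpha$ and $s=\alpha-p/q$. As $f_q^\alpha=f_q^s\circ f_q^{p/q}$, it is enough to show that $f_q^s\to\id$ and $f_q^{p/q}\to g^\alpha$ in $C^k_{\rm loc}(\R_+)$.

On $V$ we have $\eta_q\ge a\min_V(\eta+\chi)>0$. So $\|DT\|_{k,V}$, and then $\|\zeta_q\|_{k,V}$, grow at most like a fixed power of $q$. By \eqref{e:liou}, $s\zeta_q\to0$ in $C^k_{\rm loc}(\R_+)$. The time-$1$ map of $s\zeta_q$ is $f_q^s$, so $f_q^s\to\id$ by $(*)$.

On a compact subset of $V\setminus S$, each derivative of $T$ of positive order is bounded independently of $q$, so the $C^k$-norm of $\theta$ there is $O(aq^k)=O(1/q)$. Thus $\zeta_q\to\eta$ in $C^k_{\rm loc}(\R_+\setminus S)$, and $(*)$ gives $f_q^{p/q}\to g^\alpha$ in $C^k_{\rm loc}(\R_+\setminus S)$.

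It remains to look near $S$. The flow of $\eta$ fixes $S$ pointwise, and $\eta_q\to\eta$ smoothly. So $S$ has a neighbourhood $U$ with $g_q^t(U)\subset W$ for $|t|\le|\alpha|+1$ and all large $q$. For $x\in U$, the time that $\zeta_q$ takes to go from $x$ to $g_q^{p/q}(x)$ is
\begin{equation}\label{e:period}
\int_x^{g_q^{p/q}(x)}\frac{du}{\zeta_q(u)}=\int_{T(x)}^{T(x)+p/q}\bigl(1+a\cos(2\pi q\tau)\bigr)\,d\tau=\frac pq .
\end{equation}
Hence $f_q^{p/q}=g_q^{p/q}$ on $U$, and this tends to $g^\alpha$ by $(*)$.

\medskip
(iii) On $S$ we have $\eta_q=a$, and so
\[
\zeta_q=\frac a{1+a\cos(2\pi qT)},\qquad D\zeta_q=\frac{2\pi qa\sin(2\pi qT)}{(1+a\cos(2\pi qT))^2}.
\]
The speed there is at most $2a$, so for large $q$ the point $z_t=f_q^t(y)$ stays in $S$ for $t\in[0,1]$. By the computation \eqref{e:period}, $qT(z_t)$ increases by $1$ when $t$ increases by $1/q$. Each subsegment of $[0,1]$ of length $1/q$ thus contains a time $t$ with $qT(z_t)\in\frac14+\Z$. Differentiating the identity $Df_q^t=(\zeta_q\circ f_q^t)/\zeta_q$, we find at such a time
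\[
D^2f_q^t(y)=\frac{\zeta_q(z_t)}{\zeta_q(y)^2}\bigl(D\zeta_q(z_t)-D\zeta_q(y)\bigr)=2\pi q(1+a)^2 .
\]
This proves (iii) for large $q$.
\end{proof}

\subsection{Convergence and existence of non-$C^2$ times}

For $k\ge1$ let $S_k=[2\cdot4^{-k},3\cdot4^{-k}]$, with midpoint $y_k$, and $V_k=[\frac32\,4^{-k},\frac72\,4^{-k}]$. The $V_k$ are pairwise disjoint. Choose a smooth bounded function $\xi_0\ge0$ on $\R_+$ whose zero set is the closed set $\{0\}\cup\bigcup_kS_k$ (a sum of bump functions with small enough coefficients). Define $\xi_k$ inductively by applying Lemma \ref{l:step} to $\xi_{k-1}$, $V_k$ and $k$, and let $(f_k^t)$ be its flow.

By (i), $(\xi_k)$ converges in the $C^1$ sense to a bounded $C^1$ function $\xi$ with $\xi(0)=0$, hence to a complete vector field. It equals $\xi_k$ on $V_k$ and $\xi_0$ outside the $V_k$, so it is smooth and positive on $(0,+\infty)$. Its flow $(f^t)$ is the pointwise limit of the flows $(f_k^t)$, and is smooth on $(0,+\infty)$. For $\alpha\in\{1,\alpha_1,\dots,\alpha_d\}$, property (ii) shows that $(f_k^\alpha)_k$ converges in $C^r([0,1])$ for every $r$. So these times are smooth, and therefore so are all elements of $G$.

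By (iii), $f^t=f_k^t$ near $y_k$ for $t\in[0,1]$, and for each $n$ the set
\[
\bigcup_{k\ge n}\{t\in[0,1]:D^2f^t(y_k)>k\}
\]
is open and dense in $[0,1]$. By Baire's theorem, some $t$ belongs to all these sets. Since $y_k\to0$, the function $D^2f^t$ is then unbounded near $0$, and $f^t$ is not $C^2$. The vector field $-\xi$ has all the properties stated in Theorem A.\qed

\end{document}
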